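\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\slr}{\mathfrak{sl}(2,\mathbb{R})}

\title{\bf Maximal gauged supergravities with irremovable $R$-flux from asymmetric orbifold CFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit exact type II vacua containing a complete multiplet of maximal gauged supergravity whose $R$-flux cannot be removed by any duality. We first classify the gaugings generated by commuting elliptic twists along a circle and its dual. Once the quadratic constraints and a Minkowski vacuum are imposed, the $R$-flux can be dualized away in all cases but one, a five-dimensional gauging of $\su\oplus\slr$. We prove that this gauging has no generalized Scherk--Schwarz uplift in any U-duality frame. We then realize it in freely-acting asymmetric $\Z_k$ orbifolds of $T^4\times S^1$, with half of the 256 supergravity states coming from twisted sectors. The charges, the masses and the commutators of the flux algebra agree with supergravity, and the multiplet is the lowest level of a sector that is closed at string tree level. The construction exists precisely for $k=2,3,4,5,6,8,10,12$. Twisting both chiralities of a $T^4$ or K3 fiber gives four-dimensional $SO(4)\times SO(2,2)$ gaugings with unequal couplings, which have no uplift either.
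\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Supergravity admits many more gaugings than geometry can produce. In the NS--NS sector they are described by the fluxes $H,\omega,Q$ and $R$ \cite{STW,DH}, which mix under T-duality. A $Q$-flux can arise from a space that is geometric patch by patch, whereas an $R$-flux has no local description. The most interesting gaugings are therefore those with $R\neq0$ in every duality frame. We call such a flux \emph{irremovable}. The subject of this paper is whether gaugings of maximal supergravity with irremovable $R$-flux occur in string theory. Three earlier developments bear on the question.

The first is the dictionary between fluxes and freely-acting asymmetric orbifolds. Dabholkar and Hull proposed to twist a torus fiber along both a base coordinate $\X$ and its dual $\tilde\X$ \cite{DH}. Condeescu, Florakis, Kounnas and L\"ust derived the action of the base generators from the orbifold CFT, and presented a $\Z_4\times\Z_2$ model with momentum and winding shifts as a true $R$-background \cite{CFKL}. The dictionary has since been developed for flat gaugings \cite{HL,GHSV}, most systematically by Gra\~na and Perugini in seven dimensions \cite{GP}. Their abelian orbifolds do not reach intrinsic $R$-flux, and they mention the construction of \cite{CFKL} and non-abelian orbifolds as possible routes to it.

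The second is the theory of uplifts. There are now algebraic criteria for a maximal gauged supergravity to be a generalized Scherk--Schwarz reduction \cite{Inverso,HS}, and there are gaugings that fail them \cite{LSW,Inverso}. Among the Minkowski vacua of \cite{Hull,CDIZ}, uplifts are known for the flat gaugings, for one member of the $SO(4)\times SO(2,2)$ family, and for its contractions \cite{MS,DIS}. Whether gaugings without such an uplift have a string origin is posed as an open problem in \cite{DI}.

The third is the inclusion of winding states among the supergravity fields, as in the treatment of thermal instabilities \cite{ADK} and of enhanced gauge symmetry \cite{AGIMNR}. An enhanced chiral $SU(2)$ is already non-geometric. By itself, however, it violates the constraint $f_{ABC}f^{ABC}=0$ and so does not gauge maximal supergravity.

We combine these ideas to obtain the following results.

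\begin{itemize}
\item In Section \ref{sugra} we solve the constraints of maximal supergravity for the algebras of \cite{DH,CFKL}. The $\Z_4\times\Z_2$ algebra does not satisfy them, and no algebra of this type built from untwisted vectors has irremovable $R$-flux. Over a circle exactly one Minkowski gauging does, namely $\su\oplus\slr$. We show that it has no generalized Scherk--Schwarz uplift to ten or eleven dimensions.

\item In Section \ref{cft} we find the full multiplet of this theory in an exact string vacuum. We derive its masses and flux algebra and show that it belongs to a closed sector. Section \ref{examples} gives explicit toroidal models and determines all flux values that the construction allows. Section \ref{four} extends the result to four dimensions and to K3 fibers, and Section \ref{tfold} explains the relation to T-folds.
\end{itemize}

The vacua we use belong to known classes \cite{Hellerman,GHSV,IT,HIS}, and $SU(2)$ enhancement in them was noted in \cite{Hellerman,IT}. The relation of $N=2$ algebras to $SU(2)$ and $SL(2,\R)$ currents is also classical \cite{DPYZ,DLP}, and the split of the central charge used below is that of the non-compact ALE models \cite{OV}. What is new, to our knowledge, is that these compact vacua contain maximal gauged supergravities that have no geometric uplift.

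\section{Gauged supergravity and irremovable $R$-flux}\label{sugra}

\subsection{Gaugings and their constraints}

A reduction on $D$ dimensions has $2D$ NS--NS generators $\mathcal T_A=(\mathcal Z_M,\mathcal X^M)$, with invariant metric $\eta(\mathcal Z_M,\mathcal X^N)=\delta_M^N$. We take $\eta$ positive on left-moving and negative on right-moving directions. The fluxes are the components of
\begin{equation}
f_{ABC}=\eta([\mathcal T_A,\mathcal T_B],\mathcal T_C)\,,
\end{equation}
with $H=f(\mathcal Z,\mathcal Z,\mathcal Z)$ and $R=f(\mathcal X,\mathcal X,\mathcal X)$. Half-maximal supersymmetry requires $f$ to be totally antisymmetric and to obey the Jacobi identity \cite{SW}. Extension to maximal supergravity imposes one more condition \cite{DGR,DFMR}, so that
\begin{equation}\label{QC}
f_{E[AB}f_{CD]}{}^E=0\,,\qquad f_{ABC}f^{ABC}=0\,.
\end{equation}
Up to a power of the dilaton, the potential for the scalar matrix $\mathcal K$ is then \cite{DH}
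\begin{equation}\label{pot}
W=\tfrac1{12}\mathcal K^{AD}\mathcal K^{BE}\mathcal K^{CF}f_{ABC}f_{DEF}-\tfrac14\mathcal K^{AD}\eta^{BE}\eta^{CF}f_{ABC}f_{DEF}\,.
\end{equation}

Any maximal null subspace $\mathfrak l\subset\R^{D,D}$ can be made the span of the $\mathcal X^M$ by an $O(D,D;\R)$ transformation. Since $\mathfrak l^\perp=\mathfrak l$, the form $f$ vanishes on $\mathfrak l$ exactly when $[\mathfrak l,\mathfrak l]\subset\mathfrak l$. Such an $\mathfrak l$ is called a Lagrangian subalgebra. Thus the $R$-flux is irremovable if and only if there is no Lagrangian subalgebra. In that case the $H$-flux is irremovable too.

\subsection{Twists along the base and its dual}\label{class}

Split the generators into a base $\R^{b,b}$ and a fiber $\R^{d,d}$, with $D=b+d$. As in \cite{DH,CFKL}, the base generators commute and act on the fiber by rotations in $\mathfrak{so}(d)_L\oplus\mathfrak{so}(d)_R$, and there is no flux with three fiber indices. The rotations can be diagonalized together on two-planes, each of which is purely left- or right-moving. If $\varepsilon_i$ is the area form of the $i$-th plane and $v_i\in\R^{b,b}$ is its charge, antisymmetry gives
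\begin{equation}\label{ansatz}
f=\sum_i v_i\wedge\varepsilon_i\,.
\end{equation}
For a base generator $u$ and a left-moving plane this means
\begin{equation}\label{alg}
[u,T_i^\pm]=\pm i\,(v_i\cdot u)\,T_i^\pm\,,\qquad [T_i^+,T_i^-]=i\,v_i\,.
\end{equation}
For a right-moving plane the second commutator changes sign. This commutator is familiar from doubled geometry \cite{HR}. It was set to zero in \cite{CFKL}, but antisymmetry of $f$ forces it to be present.

The Jacobi four-form in \eqref{QC} is proportional to $\sum_{i<j}(v_i\cdot v_j)\,\varepsilon_i\wedge\varepsilon_j$. Hence
\begin{equation}\label{orth}
v_i\cdot v_j=0\qquad (i\neq j)\,,
\end{equation}
while the norms $v_i^2$ are unconstrained, because $\varepsilon_i\wedge\varepsilon_i=0$.

Next consider the orbifold point $\mathcal K=1$. With unbarred left-moving and barred right-moving indices,
\begin{equation}
W=\tfrac12\big(f_{ab\bar c}^2+f_{a\bar b\bar c}^2\big)-\tfrac16\big(f_{abc}^2+f_{\bar a\bar b\bar c}^2\big)=\sum_{\rm right}v_i^2-\sum_{\rm left}v_i^2\,.
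\end{equation}
The gradient of $W$ is proportional to $f_{ac\bar d}f_{\bar bc\bar d}$. It vanishes, since the first factor needs $c$ in the fiber and the second needs $c$ in the base. Also $f_{ABC}f^{ABC}=6\sum_iv_i^2$. So we have a Minkowski vacuum of maximal supergravity precisely when \eqref{orth} holds together with
\begin{equation}\label{sum}
\sum_{\rm left}v_i^2=0\,,\qquad\sum_{\rm right}v_i^2=0\,.
\end{equation}

Suppose all $v_i$ are null. By \eqref{orth} they lie in a maximal null subspace of the base. Adding any maximal null subspace of the fiber gives a Lagrangian subalgebra, so the $R$-flux is removable. This is always the case when the vectors come from the untwisted sector, because $\psi^I\tilde\psi^\mu e^{iv\cdot\X}$ is level-matched only for $v^2=0$.

Now take $b=1$. We write $v=\mu\,\mathcal X^\X+n\,\mathcal Z_\X\equiv(\mu,n)$, where $\mu$ is the momentum and $n$ the winding, so that $v\cdot v'=\mu n'+n\mu'$. The $\Z_4\times\Z_2$ algebra of \cite{CFKL} has two planes with $v\propto(1,0)$ and two with $v\propto(0,1)$, in violation of \eqref{orth}. A flux with three fiber indices cannot repair this, since it must be neutral and no three of these charges add up to zero. Whatever the status of that orbifold as a CFT, its algebra is not that of a gauged supergravity.

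Non-zero, mutually orthogonal vectors in $\R^{1,1}$ are either all null and parallel, or non-null and at most two in number. In the second case \eqref{sum} requires two planes of the same chirality, which we take to be left-moving, with $v_1^2=-v_2^2$. A boost and a choice of orientations bring the charges to the form
\begin{equation}\label{v}
v_1=\big(\tfrac1k,\,1\big)\,,\qquad v_2=\big(\tfrac1k,\,-1\big)\,,\qquad v_1^2=-v_2^2=\tfrac2k\,,
\end{equation}
where $k>0$ is for the moment a real number. \emph{Over a circle, \eqref{v} is the only solution with non-null charges.} For any $b$, a non-null charge needs two planes of the same chirality. So $d\geq4$, and at most five dimensions are non-compact.

We set $d=4$. In terms of the flux matrices of \cite{CFKL}, the twists along $\X$ and $\tilde\X$ are
\begin{equation}
F_L=\frac1k\begin{pmatrix}\epsilon&0\\0&\epsilon\end{pmatrix},\qquad F_L'=\begin{pmatrix}\epsilon&0\\0&-\epsilon\end{pmatrix},\qquad F_R=F_R'=0\,,
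\end{equation}
where $\epsilon$ generates rotations of a plane. The components $H_{\X IJ}$, $\omega^J_{\X I}$ and $Q_\X^{IJ}$ are given by $\frac12F_L$, and $R^{\X IJ}$ by $\frac12F_L'$. All four types of flux are present.

\subsection{The $R$-flux cannot be removed}\label{noL}

By \eqref{alg} and \eqref{v}, the triples $(v_1,T_1^\pm)$ and $(v_2,T_2^\pm)$ span commuting simple ideals, on which $\eta$ has signatures $(3,0)$ and $(2,1)$. The flux algebra is therefore
\begin{equation}\label{g}
\mathfrak g=\su\oplus\slr\oplus\R^4\,,
\end{equation}
where $\R^4$ consists of the right-moving fiber directions.

Suppose that $\mathfrak l\subset\mathfrak g$ is a Lagrangian subalgebra. An element of $\su$ orthogonal to the projection of $\mathfrak l$ lies in $\mathfrak l^\perp=\mathfrak l$. It is then null, and so it is zero. Thus $\mathfrak l$ projects onto $\su$, and by Levi's theorem it contains a subalgebra that projects isomorphically onto $\su$. There is no non-zero homomorphism from $\su$ to $\slr\oplus\R^4$, so this subalgebra is the ideal $\su$ itself. That ideal is not null, which is a contradiction. \emph{The gauging \eqref{v} has non-zero $R$-flux in every $O(5,5;\R)$ frame.}

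\subsection{No uplift in any U-duality frame}\label{noup}

A geometric origin might still exist in a frame that mixes NS--NS and R--R directions. We now exclude this.

A generalized Scherk--Schwarz reduction with embedding tensor $X_{AB}{}^C$, $A=1,\dots,27$, provides vector fields $\kappa_A$ that span the internal tangent space and obey $[\kappa_A,\kappa_B]=-X_{AB}{}^C\kappa_C$. Their components at a point span a subspace $\mathcal E$ of the dual of the $\mathbf{27}$. It has the following properties \cite{Inverso,DIS}:
\begin{enumerate}
\item[(i)] it has dimension five or six and solves the section condition;
\item[(ii)] it annihilates the symmetric brackets $X_{(AB)}{}^C$;
\item[(iii)] its annihilator is closed under the bracket.
\end{enumerate}

Decompose an element of $\mathcal E$ under $SO(5,5)$ as $(s,x,\lambda)\in\mathbf1\oplus\mathbf{10}\oplus\mathbf{16}$. The section condition says that the gradient of the cubic invariant $s\,x^2+\lambda\slashed x\lambda$ vanishes. In particular,
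\begin{equation}\label{section}
x^2=0\,,\qquad 2s\,x^M+\lambda\Gamma^M\lambda=0\,.
\end{equation}
In five dimensions $X_{(AB)}{}^C=d_{ABD}Z^{CD}$, where $d$ is the cubic invariant tensor and $Z\in\Lambda^2\mathbf{27}$ encodes the gauging \cite{dWST5}. The three-form of $SO(5,5)$ occurs once in $\Lambda^2\mathbf{27}$, as $\Lambda^2\mathbf{16}$. So $Z\propto\slashed f$, and (ii) becomes $\slashed f\lambda=0$.

Suppose an element of $\mathcal E$ has $s=0$ and $\lambda\neq0$. By \eqref{section}, $\lambda$ is a real pure spinor, annihilated by some maximal null subspace $\mathfrak l$. For $a,b,c\in\mathfrak l$ we have
\begin{equation}\label{pure}
0=\slashed a\,\slashed b\,\slashed c\,\slashed f\lambda\ \propto\ f(a,b,c)\,\lambda\,.
\end{equation}
Then $\mathfrak l$ would be a Lagrangian subalgebra. Hence $s=0$ implies $\lambda=0$.

Two cases remain. If some element has $s\neq0$, every element with $s'=0$ is of the form $(0,x',0)$, and polarizing \eqref{section} gives $s\,x'=0$. Then $\dim\mathcal E=1$, contrary to (i). If instead $s=0$ throughout, $\mathcal E$ is a null five-plane in the $\mathbf{10}$. By (iii), its annihilator in the $\mathbf{10}$ is a Lagrangian subalgebra, which is again impossible.

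\emph{A five-dimensional NS--NS gauging with irremovable $R$-flux, and in particular \eqref{v}, is not a generalized Scherk--Schwarz reduction of ten- or eleven-dimensional supergravity, even locally.}

\section{Freely-acting orbifolds and the supergravity multiplet}\label{cft}

\subsection{The fiber and the twist}

We work in light-cone gauge with $\alpha'=2$. A base charge $p=(\mu,n)$ has $p_{L,R}=\mu/R\pm nR/2$, where $R$ is the Scherk--Schwarz radius, and $p^2=p_L^2-p_R^2=2\mu n$.

The operators $e^{iv_i\cdot\X}$ fail level matching by $\pm1/k$, and the fiber must compensate. We therefore take a $T^4$ or K3 fiber with the following property:
\begin{quote}
(S)\quad Its left-moving $N=2$ algebra is the sum of two commuting $N=2$ algebras $(L_i,G_i^\pm,J_i)$ with central charges $3t_i$, where $t_1=1-2/k$ and $t_2=1+2/k$.
\end{quote}
Unitarity makes $k\geq2$ an integer \cite{BFK}. Such fibers are constructed in Section \ref{examples}.

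Write $J_i=i\sqrt{t_i}\,\partial\phi_i$, with charges $q_i$. The other four transverse left-moving fermions are bosonized by $H_3,H_4$, with charges $w_3,w_4$. The left-moving GSO projection keeps odd $q_1+q_2+w_3+w_4$. The orbifold is generated by
\begin{equation}\label{twist}
\mathcal G=\gamma\,\delta\,,\qquad\gamma=e^{2\pi iA_0}\,,\qquad A_0=q_1+w_4\,,
\end{equation}
where $\delta$ is an order-$k$ momentum shift. In a minimal model $q_1\in\frac1k\Z$ in the NS sector and $q_1\in\frac1k\Z+\frac12$ in the R sector, so $\gamma^k=1$. The supercurrent is invariant under $\gamma$, because all its components have integer $A_0$.

The operator $A_0$ is the zero mode of a holomorphic current of level $A^2=2-2/k$. The orbifold is therefore a boost of the charge lattice \cite{KP}. A state with integer momentum $m$ and winding $n$ is mapped to one with
\begin{equation}\label{boost}
q_1\to q_1+nt_1\,,\qquad w_4\to w_4+n\,,\qquad m\to\mu=m-A_0-\tfrac12nA^2\,,
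\end{equation}
where $A_0$ is the charge before the boost. This orthogonal transformation preserves all spins and the mutual locality of all operators.

Modular invariance can be checked directly. Let $Z_0(\tau,z)$ be the supertrace of the untwisted theory with $e^{2\pi izA_0}$ inserted and the base lattice removed. Poisson resummation of \eqref{boost} gives
\begin{equation}
\begin{split}
Z&=\frac{R}{\sqrt{2\tau_2}}\sum_{\tilde m,n\in\Z}e^{-\frac{\pi R^2}{2\tau_2}|\tilde m+n\tau|^2}Z_{n,\tilde m}\,,\\
Z_{n,\tilde m}&=e^{i\pi A^2n(\tilde m+n\tau)}\,Z_0(\tau,\tilde m+n\tau)\,.
\end{split}
\end{equation}
The standard laws $Z_0(\tau+1,z)=Z_0(\tau,z)$ and $Z_0(-1/\tau,z/\tau)=e^{i\pi A^2z^2/\tau}Z_0(\tau,z)$ give $Z_{n,\tilde m}\to Z_{n,\tilde m+n}$ and $Z_{n,\tilde m}\to Z_{\tilde m,-n}$, with no phases. Hence $Z$ is invariant.

From now on all charges are the boosted ones. Define
\begin{equation}\label{w}
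w_1=q_1+v_1\cdot p\,,\qquad w_2=q_2+v_2\cdot p\,,
\end{equation}
with $v_1,v_2$ as in \eqref{v}. Substituting \eqref{boost}, the integrality of $m$ and the GSO projection become
\begin{equation}\label{gso}
w_1+w_4\in\Z\,,\qquad w_1+w_2+w_3+w_4\in2\Z+1\,.
\end{equation}
The sector of winding $n$ thus consists of the fiber states flowed by $n$ units of $J_1$, subject to $w=(w_1,\dots,w_4)$ being an $SO(8)$ weight allowed by the ten-dimensional GSO projection.

\subsection{States and masses}

For the rest of this section the fiber is $T^4$. There are sixteen solutions of \eqref{gso} with $w^2=1$, eight vector and eight spinor weights. To each we assign
\begin{equation}\label{V}
\mathcal V_w=\exp i\Big[\sum_{j=1,2}w_j\big(\sqrt{t_j}\,\phi_j+v_j\cdot\X\big)+w_3H_3+w_4H_4\Big]\,,
\end{equation}
with cocycles understood. Since $t_j+v_j^2=1$ and $v_1\cdot v_2=0$, the label $w$ agrees with \eqref{w}. The base charge is
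\begin{equation}\label{p}
p(w)=w_1v_1+w_2v_2=\Big(\frac{w_1+w_2}{k},\ w_1-w_2\Big)\,.
\end{equation}
The winding $n=w_1-w_2$ is an integer. Undoing $n$ units of flow turns the fiber part of \eqref{V} into $\exp iw_2(\sqrt{t_1}\phi_1+\sqrt{t_2}\phi_2)$. This is a spectral flow operator of the total $N=2$ algebra, and it exists because the fiber preserves space-time supersymmetry. So every $\mathcal V_w$ occurs in the orbifold.

The conformal weights of $\mathcal V_w$ are $(\frac12+\frac12p_R^2,\ \frac12p_R^2)$. Tensoring with the sixteen right-moving ground states gives $128+128$ level-matched states with $M=|p_R|$:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}\hline
$(w_1,w_2)$&$(\mu,n)$&States&Multiplet&Mass\\\hline\hline
$(0,0)$&$(0,0)$&64&gravity and vector&$0$\\
$\pm(1,0)$&$\pm(\frac1k,1)$&32&vector&$\big|\frac1{kR}-\frac R2\big|$\\
$\pm(0,1)$&$\pm(\frac1k,-1)$&32&vector&$\frac1{kR}+\frac R2$\\
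$\pm(\frac12,\frac12)$&$\pm(\frac1k,0)$&64&gravitino&$\frac1{kR}$\\
$\pm(\frac12,-\frac12)$&$\pm(0,1)$&64&gravitino&$\frac R2$\\\hline
\end{tabular}
\end{center}
Half of these states are twisted. One set of massive gravitini carries only momentum, and the other only winding.

We compare this with the gauged supergravity. There a base generator $u$ acts on the $16\times16$ states as the left-moving rotation $\sum_j(v_j\cdot u)w_j$, so the charges are \eqref{p}. The Higgs mechanism only regroups states of equal charge. The fermion shifts for the sixteen right-moving supersymmetries involve the components of $f$ with at least two right-moving indices \cite{SW}. These vanish, so those supersymmetries are unbroken.

Each non-zero charge is carried by 16 or 32 states. A quarter-BPS multiplet needs at least 64 states and a long one at least 256. The charged multiplets are therefore half-BPS, and their mass is the graviphoton charge $|p_R|$, normalized as for Kaluza--Klein modes. \emph{The table is the spectrum of the gauging \eqref{v}, at every radius.}

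\subsection{A closed sector}\label{closed}

Let $\mathcal W$ be the space generated from the fiber vacuum by the two $N=2$ algebras. For $a=(a_1,a_2)\in\Z^2\cup(\Z+\frac12)^2$, let $\mathcal W_a$ be its spectral flow by $a_1$ and $a_2$ units. By the argument below \eqref{p}, $\mathcal W_a$ lies in the sector of winding $a_1-a_2$. Define
\begin{equation}
\mathcal S=\bigoplus_a\ \mathcal W_a\otimes e^{ip(a)\cdot\X}\otimes\mathcal F\,.
\end{equation}
Here $\mathcal F$ contains the oscillators and spin fields of the non-compact directions, of the base and of the right-moving fiber. Physical states obey \eqref{gso} and the right-moving GSO projection.

Flows and charges add under operator products, so $\mathcal S$ is closed. It is also preserved by the stress tensors and supercurrents, and hence by picture changing. It follows that a sphere amplitude vanishes if one external state is orthogonal to $\mathcal S$ and all the others lie in $\mathcal S$.

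A state of $\mathcal W$ with charges $(\ell_1,\ell_2)$ needs at least $|\ell_j|$ distinct modes $G^\pm_{j,-r}$ with $r\geq\frac32$. Its weight therefore obeys
\begin{equation}\label{bound}
\Delta\geq\sum_j\big(\tfrac12\ell_j^2+|\ell_j|\big)\,.
\end{equation}
After the flow its weight is $\Delta+a\cdot\ell+\frac12\sum_jt_ja_j^2$, and $w_j=a_j+\ell_j$. Including the other factors, we obtain
\begin{equation}\label{N}
L_0=\tfrac12+\tfrac12p_R^2+N\,,\qquad N=\big(\Delta-\tfrac12\ell^2\big)+\tfrac12(w^2-1)+N_{\rm osc}\,.
\end{equation}
Level matching equates $N$ with the right-moving excitation number, so $M^2=p_R^2+2N$. The three terms of $N$ are non-negative. By \eqref{bound}, they all vanish only if $\ell=0$, $\Delta=0$, $w^2=1$ and no oscillator is excited. These are the states \eqref{V}.

\emph{The sector $\mathcal S$ is a consistent truncation of the string at tree level. Its level $N=0$ is exactly the supergravity multiplet, and every other state in it has $\alpha'M^2\geq4$.} In particular $\mathcal S$ contains no Kaluza--Klein tower. At $R^2=2/k$ the multiplet has $\alpha'M^2\in\{0,1/k,4/k\}$, so its squared masses lie below the rest of $\mathcal S$ by at least a factor of $k$.

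\subsection{The algebra of gaugings}\label{ope}

To obtain all the commutators we use the description of BPS vertex operators due to Harvey and Moore \cite{HM}. Each internal right-moving superfield is replaced by a holomorphic one of negative norm. This changes the product of two exponentials by a factor $|z|^{-2p_Rp_R'}$. In an on-shell three-point coupling the same factor is supplied by the space-time momenta.

Before the GSO projection, the internal NS part of $\mathcal S$ then becomes a holomorphic $N=1$ algebra, whose weights are $L_0-\frac12p_R^2$ plus the level of the new oscillators. By \eqref{bound} and \eqref{N} there are no negative weights, and only the vacuum has weight zero. There are exactly ten fields $\chi_A$ of weight $\frac12$. They are the two base fermions, the four right-moving fiber fermions, and
\begin{equation}
\chi_j^\pm=e^{\pm i(\sqrt{t_j}\,\phi_j+v_j\cdot\X)}\,,\qquad j=1,2\,.
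\end{equation}
The $\chi_j^\pm$ are superprimary, since $G_{1/2}\chi_j^\pm$ would be a charged state of weight zero. With $\mathcal J_A=G_{-1/2}\chi_A$, the same counting forces
\begin{equation}
\chi_A(z)\chi_B(0)\sim\frac{\eta_{AB}}{z}\,,\qquad i\mathcal J_A(z)\chi_B(0)\sim\frac{f_{AB}{}^C\chi_C(0)}{z}\,.
\end{equation}

As for any super current algebra \cite{DKV}, $f_{ABC}$ is totally antisymmetric. Antisymmetry in $BC$ is the invariance of the first product, and antisymmetry in $AB$ follows by acting on it with $G_{-1/2}$. Acting with $G_{-1/2}$ on the second product shows that the zero modes $\mathcal T_A=i\mathcal J_{A,0}$ close with structure constants $f$.

The six neutral currents are free and measure momenta. Thus
\begin{equation}
[\mathcal Z_\X,T_j^\pm]=\pm\tfrac ik\,T_j^\pm\,,\qquad[\mathcal X^\X,T_1^\pm]=\pm i\,T_1^\pm\,,\qquad[\mathcal X^\X,T_2^\pm]=\mp i\,T_2^\pm\,,
\end{equation}
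and the right-moving fiber generators are central. No three of the charges $\pm v_1,\pm v_2$ add up to zero, so $f$ has no component with three charged indices. Antisymmetry fixes the remaining commutators:
\begin{equation}
[T_1^+,T_1^-]=i\big(\tfrac1k\mathcal X^\X+\mathcal Z_\X\big)\,,\qquad[T_2^+,T_2^-]=i\big(\tfrac1k\mathcal X^\X-\mathcal Z_\X\big)\,,\qquad[T_1,T_2]=0\,.
\end{equation}
\emph{The vertex operators generate exactly the algebra \eqref{g}, with the fluxes \eqref{v}.} At $R^2=2/k$ the $\su$ is unbroken.

\section{Explicit asymmetric orbifolds}\label{examples}

\subsection{Splitting the $N=2$ algebra}\label{split}

We first reduce (S) to the existence of one current. Let $J_1$ be a Hermitian left-moving primary current with $J_1(z)J_1(0)\sim J_1(z)J(0)\sim t/z^2$. Suppose that $G^+=G_1^++G_2^+$, where
\begin{equation}\label{crit}
[J_{1,n},G^+_{1,r}]=G^+_{1,n+r}\,,\qquad[J_{1,n},G^+_{2,r}]=0\,.
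\end{equation}
Let $G_i^-$ be the adjoints, and put $J_2=J-J_1$. Since $G_1^+=[J_{1,0},G^+]$, both $G_i^+$ transform under $L$ and $J$ as $G^+$ does. So $J_2$ commutes with $J_1$ and $G_1^\pm$.

Now separate the relations
\begin{equation}\label{N2}
\{G_r^+,G_s^+\}=0\,,\qquad\{G_r^+,G_s^-\}=2L_{r+s}+(r-s)J_{r+s}+2\big(r^2-\tfrac14\big)\delta_{r+s}
\end{equation}
according to $J_1$-charge. This gives $\{G_i^+,G_i^+\}=0$ and $\{G_1^\pm,G_2^\mp\}=0$. It also gives $C(r,s)=-C(s,r)$ for $C(r,s)=\{G^+_{1,r},G^+_{2,s}\}$. Commuting the last relation with $J_{1,n}$ yields $C(r+n,s)=-C(s+n,r)=C(r,s+n)$. So $C$ depends only on $r+s$ and, being antisymmetric, vanishes. The sets $(J_1,G_1^\pm)$ and $(J_2,G_2^\pm)$ therefore (anti)commute.

Put $B(r,s)=\{G^+_{1,r},G^-_{1,s}\}$. Commuting the second relation in \eqref{N2} with $J_{1,n}$ gives
\begin{equation}
B(r+n,s)-B(r,s+n)=2nJ_{1,r+s+n}+t\,n(r-s)\,\delta_{r+s+n}\,.
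\end{equation}
It follows that $B(r,s)-(r-s)J_{1,r+s}-t(r^2-\frac14)\delta_{r+s}$ depends only on $r+s$. Call it $2L_{1,r+s}$. By \eqref{N2}, $L_2=L-L_1$ is given by the same expression in the second set, with $t$ replaced by $2-t$. Each $L_i$ thus commutes with the other set and acts on its own set as $L$ does. The Virasoro relations follow from the Jacobi identity. \emph{Property (S) holds with $t_1=t$.}

\subsection{Coxeter twists of $T^4$}

Choose a point in the Narain moduli space of $T^4$ where the left-moving bosons generate a level-one current algebra, with a simply-laced root system of even rank. By a theorem of Kostant \cite{Kostant}, a lift of the Coxeter element of a simple factor is conjugate in the adjoint group to $e^{2\pi i\rho/h}$. Here $\rho$ is the Weyl vector and $h$ the Coxeter number. Hence there is a Hermitian current $K$, conjugate to $\sum i\rho\cdot\partial X/h$, such that $e^{2\pi iK_0}$ acts on the $\partial X^I$ as the Coxeter rotation.

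The level of $K$ is $K^2=\sum\rho^2/h^2$. The factors $A_1,A_2,A_3,A_4$ contribute $\frac18,\frac29,\frac5{16},\frac25$ respectively. The eigenvalues of $K_0$ on currents are zero or heights of roots divided by $h$, so they have modulus less than one.

Choose complex coordinates in which the rotation is $\partial Z_j\to e^{2\pi i\xi_j}\partial Z_j$, with $0\leq\xi_j<1$. Take the $N=2$ algebra with $G^+\propto\sum_j\psi_j\partial\bar Z_j$ and $J=\sum_j\psi_j\bar\psi_j$, and set
\begin{equation}
J_1=K+\xi_1\,\psi_1\bar\psi_1+\xi_2\,\psi_2\bar\psi_2\,.
\end{equation}
If $\xi_j\neq0$, then $\partial\bar Z_j$ is orthogonal to $K$ and is a sum of two currents with $K_0=-\xi_j$ and $K_0=1-\xi_j$. If $\xi_j=0$, it is orthogonal to the roots and commutes with $K$. In both cases $\psi_j\partial\bar Z_j$ is a sum of $J_1$-primaries of charges $0$ and $1$, which is \eqref{crit}. The remaining conditions are
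\begin{equation}
K^2+\xi_1^2+\xi_2^2=\xi_1+\xi_2=1-\frac2k\,.
\end{equation}
They hold in each of the following cases:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$k$&Root system&$(\xi_1,\xi_2)$&$K^2$\\\hline\hline
2&none&$(0,0)$&$0$\\
3&$A_2$&$(\frac13,0)$&$\frac29$\\
4&$2A_1$&$(\frac12,0)$&$\frac14$\\
5&$A_4$&$(\frac15,\frac25)$&$\frac25$\\
6&$2A_2$&$(\frac13,\frac13)$&$\frac49$\\
8&$A_3+A_1$&$(\frac14,\frac12)$&$\frac7{16}$\\
10&$A_4$&$(\frac15,\frac35)$&$\frac25$\\
12&$A_2+2A_1$&$(\frac13,\frac12)$&$\frac{17}{36}$\\\hline
\end{tabular}
\end{center}

At generic radius a massless state has $p=0$, and so is a $\gamma$-invariant massless state of the torus. On a left-moving ground state with fiber helicities $(\sigma_1,\sigma_2)$, the twist acts as $e^{2\pi i[(\xi_1-1)\sigma_1+\xi_2\sigma_2]}$. For the models with $k\geq5$ this phase is trivial only if $\sigma_1=\sigma_2=0$. In these five models the massless spectrum of the \emph{entire} string vacuum at generic radius coincides with that of the gauged supergravity.

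\subsection{Quantization of the flux}

For any fiber with property (S), $\gamma$ preserves both $N=1$ supercurrents. It therefore permutes D-branes and acts by an integer matrix on the lattice of R--R charges. This lattice has rank 8 for $T^4$ and rank 24 for K3. Its complex span contains the four R--R ground states obtained from the vacuum by half a unit of left- and right-moving spectral flow \cite{NW}.

These states have $q_1=\pm t_1/2$ and half-integer $w_4$. So $\gamma$ acts on them as $-e^{\pm i\pi t_1}=e^{\mp2\pi i/k}$, with each sign occurring twice. For $k\geq3$, the square of the $k$-th cyclotomic polynomial must divide the characteristic polynomial of $\gamma$. In terms of Euler's function,
\begin{equation}
\varphi(k)\leq4\quad\text{for }T^4\,,\qquad\varphi(k)\leq12\quad\text{for K3}\,.
\end{equation}
The solutions $k\geq2$ of the first inequality are those in the table. \emph{A toroidal fiber with property (S) exists if and only if $k\in\{2,3,4,5,6,8,10,12\}$.}

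For K3 the inequality gives $k\leq42$. Every minimal-model factor of a Gepner model \cite{Gepner} provides a splitting (S). The K3 model with $(k_1,k_2,k_3)=(3,7,42)$ attains the bound.

\section{Four-dimensional models}\label{four}

Now let the base be $T^2$, and let the fiber have property (S) at level $k$ on the left and at level $k'$ on the right. Examples are the $A_4$ torus with $(k,k')=(5,10)$ and the above Gepner model with $(k,k')=(7,42)$. We apply \eqref{twist} along the first circle and its right-moving analogue along the second. The two boosts act on orthogonal charges, so they commute and the vacuum is again modular invariant.

The second circle carries the charges $v_3=(1/k',-1)$ and $v_4=(1/k',1)$. Let $\tilde{\mathcal V}_{\tilde w}$ be the right-moving version of \eqref{V} built from them. Only spectral flows of the vacuum are involved, so the 256 states $\mathcal V_w\tilde{\mathcal V}_{\tilde w}$ exist for K3 as well as for $T^4$. In particular there are eight massive gravitini, although $K3\times T^2$ has only four massless ones.

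The closed sector is built from the flows of $\mathcal W$ on both sides. Write $p=P+\tilde P$ for the charges on the two circles. The computation of Section \ref{closed} gives
\begin{equation}
L_0-\tfrac12=N+\tfrac12\big(p_L^2-P^2\big)\,,\qquad\bar L_0-\tfrac12=\tilde N+\tfrac12\big(p_R^2+\tilde P^2\big)\,.
\end{equation}
Since $p_L^2-p_R^2=P^2+\tilde P^2$, level matching is $N=\tilde N$. Level zero consists of exactly these 256 states. For a rectangular base without $B$-field, $M^2=P_R^2+\tilde P_L^2+2N$.

Section \ref{ope} applies to each chirality. Couplings among three charged vectors vanish, because $v_1,\dots,v_4$ are linearly independent. The flux is therefore \eqref{ansatz}, with two left-moving and two right-moving planes. It obeys \eqref{orth} and \eqref{sum}, and the algebra is
\begin{equation}\label{g4}
\big[\su\oplus\slr\big]_k\oplus\big[\su\oplus\slr\big]_{k'}\simeq\mathfrak{so}(4)\oplus\mathfrak{so}(2,2)\,.
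\end{equation}

Maximal gaugings with this semisimple part and a Minkowski vacuum come in a one-parameter family \cite{CDIZ}. One member has a known uplift, on a non-compact space \cite{MS,DIS}, and it provides a check. For $k=k'$ and both radii equal to $\sqrt{2/k}$, the 36 NS--NS states with internal polarizations have $M^2=0,\,2/k,\,4/k$, with multiplicities $16,16,4$. This agrees with eq.~(2.16) of \cite{DIS}.

For $k\neq k'$ the $R$-flux is irremovable. By the argument of Section \ref{noL}, a Lagrangian subalgebra would contain a null copy of $\su$. This copy must be embedded diagonally in the two compact factors. On those factors $\eta$ is a multiple of the Killing form, with coefficients in the ratio $k:-k'$. The diagonal is null only if $k=k'$.

The argument of Section \ref{noup} also extends, with $\dim\mathcal E$ now six or seven. In four dimensions $X_{(AB)}{}^C\propto\Theta^{C\alpha}(t_\alpha)_{AB}$ \cite{dWST4}. Condition (ii) then places $\mathcal E$, via the symplectic form, in the kernel of the embedding tensor $\Theta$. Decompose $\mathbf{56}=(\mathbf2,\mathbf{12})\oplus(\mathbf1,\mathbf{32})$. Since \eqref{g4} is semisimple, the kernel consists of pairs $(x,\lambda)$ with $x$ in the magnetic $\mathbf{12}$ and $\slashed f\lambda=0$.

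On such pairs the section condition gives $x^2=0$ and $\lambda\Gamma^{MN}\lambda=0$. A non-zero $\lambda$ would be pure, which \eqref{pure} excludes. So $\mathcal E$ is a null six-plane in the $\mathbf{12}$, and (iii) again produces a Lagrangian subalgebra. \emph{For $k\neq k'$ these gaugings have no generalized Scherk--Schwarz uplift.} Supersymmetry is completely broken in these models, so they are Minkowski vacua only at tree level.

\section{On the relation to T-folds}\label{tfold}

At large radius the orbifold \eqref{twist} is a T-fold with monodromy $\gamma$. For a toroidal fiber its untwisted sector contains the usual flat gauging with $Q$-flux, as described in \cite{CFKL,GHSV,GP}. The same vacuum thus contains two inequivalent maximal multiplets with a common graviton. One has a locally geometric uplift and the other has none. Irremovable $R$-flux is therefore a property of the truncation, and it cannot be read off from the shifts that define the orbifold.

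Near $R^2=2/k$ the flat truncation misses the light $SU(2)$ gauge bosons. It also misses the winding gravitini, which are there as light as the momentum ones. The sector $\mathcal S$ contains both. Like other consistent truncations, it omits some states of comparable mass, so it is not a Wilsonian description of the whole vacuum.

\section{Summary}

Among commuting elliptic twists over a circle, we have found a single Minkowski gauging of maximal supergravity with irremovable $R$-flux. It has no generalized Scherk--Schwarz uplift, and yet it occurs in cyclic asymmetric orbifolds once twisted states are included in the multiplet. For toroidal fibers the construction allows exactly eight values of the flux. In four dimensions it gives the $SO(4)\times SO(2,2)$ gaugings with unequal couplings. The absence of a geometric uplift therefore does not exclude a maximal gauged supergravity from string theory.

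The identification rests on the complete set of states and charges, the five-dimensional masses, the exact flux algebra and tree-level closure. We have not reconstructed the non-linear action from string amplitudes. The classification covers fluxes of the form \eqref{ansatz}, and the bounds on $k$ apply to fibers with property (S). Gaugings that need R--R fluxes, such as $SO^*(8)$, remain open.

\end{document}
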